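# Exact thresholds and global branches of symmetry and antisymmetry breaking in a ring split by two barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cubic nonlinear Schrödinger equation on a ring with two opposite delta-functional barriers of arbitrary strength $\epsilon$. For self-attraction, we determine the ground state at every norm $N$. Up to a phase, it is unique and symmetric for $N\le N_{\rm c}$, where $N_{\rm c}$ is found exactly. For $N>N_{\rm c}$ there are precisely two ground states, which are mirror images of each other and orbitally stable. For self-repulsion, we prove that the lowest antisymmetric state is spectrally stable if and only if $N\le\min(N_{\rm ce},4\epsilon)$, with $N_{\rm ce}$ given by complete elliptic integrals. Stationary states with broken antisymmetry, previously reported to be absent, exist at every $N>N_{\rm ce}$. Both bifurcations are supercritical for all $\epsilon$.

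**A nonlinear wave confined in two identical coupled boxes may settle predominantly in one of them. Analytical descriptions of this transition usually rely on weak coupling, proximity to the threshold, or a trial function, so they cannot exclude folds or competing states elsewhere. Here these restrictions are removed for a ring cut by two narrow barriers. Passing to the logarithmic derivative of the field reduces the comparison of the boxes to a chain of differential inequalities, which yields the entire ground-state diagram of the attractive system. In the repulsive system, exact solutions of the linearized equations determine the full stability range of the antisymmetric state and reveal stationary states that branch off from it.**

## I. Introduction

Spontaneous symmetry breaking (SSB) and spontaneous antisymmetry breaking (SASB) are basic effects in nonlinear optics and Bose-Einstein condensates [1]. For the nonlinear Schrödinger (NLS) equation, they have been established rigorously for weakly coupled wells [2,3]. For general symmetric potentials, the SSB bifurcation is described locally, under a nondegeneracy assumption [4]. Global descriptions are available for point interactions on the line [5,6]. On metric graphs, there are results near the threshold and at large norm [7], and branches have been followed by means of the period function [8]. For a box split by a delta-function, elliptic-function solutions with broken symmetry and antisymmetry were constructed in Ref. [9], where the matching conditions and stability were treated numerically.

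Sakaguchi, Malomed, and Taiwo [10] introduced the split ring,

$$
iu_z+\tfrac12u_{xx}+\sigma|u|^2u=\epsilon\,[\delta(x+L)+\delta(x-L)]\,u,\qquad L=\pi/2, \tag{1}
$$

with period $2\pi$ in $x$, $\epsilon>0$, and $\sigma=\pm1$. It conserves the norm and energy,

$$
N=\int_{-\pi}^{\pi}|u|^2dx,\qquad E=\frac12\int_{-\pi}^{\pi}\left(|u_x|^2-\sigma|u|^4\right)dx+\epsilon\left[|u(L)|^2+|u(-L)|^2\right].
$$

A ground state (GS) is a minimizer of $E$ at fixed $N$.

Using a variational approximation (VA) and simulations, those authors estimated the SSB threshold $N_{\rm c}$ and found a supercritical bifurcation for $\sigma=+1$. For $\sigma=-1$, they estimated the SASB threshold $N_{\rm ce}$ and concluded that no stationary state with broken antisymmetry exists above it.

Equation (1) is also a two-cell Kronig-Penney lattice. Period-doubled states, and their relation to instabilities, are known for this lattice and its sinusoidal counterpart [11–13]. The value $N=4\epsilon$ that appears below coincides with the onset of loops in the nonlinear Kronig-Penney bands, found numerically in Ref. [14] (see also Ref. [15]).

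We prove the following statements for every $\epsilon>0$.

**Result A ($\sigma=+1$).** *Let $N_{\rm c}$ be given by Eq. (10). For $N\le N_{\rm c}$, the GS is symmetric and unique up to a phase. For $N>N_{\rm c}$, the symmetric state is linearly unstable, and there are exactly two GSs up to a phase, exchanged by $x\to\pi-x$. Each lies on a smooth branch that starts at $N_{\rm c}$, along which the norm grows strictly with the propagation constant. Every GS is orbitally stable in $H^1$.*

**Result B ($\sigma=-1$).** *Let $N_{\rm ce}$ be given by Eq. (23). The lowest antisymmetric state is spectrally stable if and only if $N\le\min(N_{\rm ce},4\epsilon)$. Real stationary states with unequal norms in the two boxes exist for every $N>N_{\rm ce}$. The bifurcation at $N_{\rm ce}$ is supercritical. If $N_{\rm ce}<4\epsilon$, which means $\epsilon>\epsilon_*\approx0.44$, the bifurcating states are spectrally stable near the threshold.*

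The main step is a proof of the Vakhitov-Kolokolov slope condition [16] along the whole asymmetric branch. We borrow the Riccati (Miura) substitution [17], two-point rearrangement [18], and the Cazenave-Lions stability argument [19].

Section II sets up the linearized problem. Results A and B are derived in Sections III and IV, and Section V concludes the paper.

## II. The linearized problem

Stationary states are $u=e^{ikz}U(x)$, and we set $\kappa=2k$. The states of interest are built from solutions of

$$
V''=\kappa V-2\sigma V^3,\qquad V(0)=A>0,\quad V'(0)=0. \tag{2}
$$

The pieces are joined continuously, with $U'$ jumping by $2\epsilon U$ at each barrier. We write $M(x)=\int_0^xV^2dx$ and denote the first integral by $C=V'^2-\kappa V^2+\sigma V^4$.

A perturbation $e^{ikz}(\alpha_1+i\alpha_2)$ with $\alpha_{1,2}\propto e^{i\Omega z/2}$ obeys $\mathcal L_-\mathcal L_+\alpha_1=\Omega^2\alpha_1$, where

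$$
\mathcal L_\pm=-\partial_x^2+2\epsilon[\delta(x+L)+\delta(x-L)]+\kappa-(4\pm2)\sigma U^2 .
$$

Spectral stability means that all $\Omega$ are real.

If $U^2$ is even about both $x=0$ and $x=L$, the problem splits into four parity sectors on $[0,L]$. At $x=L$, odd modes satisfy the Dirichlet condition, and even ones satisfy the Robin condition $\alpha'=-\epsilon\alpha$. We use two standard facts.

- **(F1)** If one of $\mathcal L_\pm$ is positive definite in a sector, the problem for $\Omega^2$ is self-adjoint. The sector is then stable exactly when the other operator is nonnegative.
- **(F2)** Let $\psi$ solve $\mathcal L_\pm\psi=0$ in $(0,L)$, have the required parity at $0$, and not vanish on $(0,L]$. Then the Dirichlet operator is positive definite, and the lowest Robin eigenvalue has the sign of $\epsilon+\psi'(L)/\psi(L)$.

Direct differentiation shows that the even solution of $\mathcal L_+\phi=0$ in a box is

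$$
\phi=V'\int_0^x\left(2-\frac{\sigma\kappa}{V^2}\right)dx+2V-\frac{\sigma\kappa}{V}=\frac{2A^2-\sigma\kappa}{A}\,\partial_AV. \tag{3}
$$

Finally, an integrating factor gives the following positivity rule.

- **(P)** Let $Z'=-\Gamma Z+S$, with $\Gamma=j/x+O(1)$ and $x^jZ\to0$ as $x\to0$. If $S>0$ on $(0,x_0)$, then $Z>0$ on $(0,x_0]$.

## III. Symmetry breaking under self-focusing ($\sigma=+1$)

### A. The Riccati variables

Where $V>0$, put $\rho=V^2$ and $w=-V'/V$. Then

$$
w'=w^2-\kappa+2\rho,\qquad\rho'=-2w\rho,\qquad w''=2w^3-2\kappa w. \tag{4}
$$

The derivative $\partial_Aw$ is positive at small $x>0$. While it stays positive, the parameters $(\kappa,A)$ can be replaced, at fixed $x$, by $(\kappa,w)$. Define response functions $f,g,n$ by

$$
\delta\rho=f\,\delta\kappa+g\,\delta w,\qquad\delta M=n\,\delta\kappa+f\,\delta w. \tag{5}
$$

Linearizing Eq. (4) and $M'=\rho$, and setting $y=2w+2g=(\ln\partial_Aw)'$, we obtain

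$$
g'=-4wg-2g^2-2\rho,\qquad f'=g-yf,\qquad n'=2f(1-f). \tag{6}
$$

The two coefficients called $f$ in Eq. (5) coincide because each is the unique bounded solution of the second equation. As $x\to0$,

$$
g=\frac1{2x}+O(x),\qquad f=\frac12-\frac{w'(0)}3x^2+O(x^4),\qquad n\simeq\frac x2. \tag{7}
$$

A first consequence is the implication

$$
w'(0)>0\ \text{ and }\ \phi>0\text{ on }[0,x_0)\quad\Longrightarrow\quad f,g>0\text{ on }(0,x_0),\quad w'>0\text{ on }[0,x_0]. \tag{8}
$$

Indeed, $\partial_AV>0$ by Eq. (3). The equation $(\partial_Aw)'=2w\,\partial_Aw+4V\partial_AV$ then gives $\partial_Aw>0$, hence $g>0$ and, by (P), $f>0$. The function $b=w'-2gw$ obeys $b'=2(w-g)b+12w^2g$, so it is positive too.

### B. The symmetric states and the exact threshold

By a symmetric state we mean one with the same positive profile $V$ in both boxes, decreasing on $[0,L]$. The jump condition is $w(L)=\epsilon$.

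For every $\kappa$, the last equation in (4) has exactly one positive solution with $w(0)=0$ and $w(L)=\epsilon$. It exists as a minimizer of $\int_0^L[w'^2+(w^2-\kappa)^2]dx$. Two positive solutions cannot cross, because $(w'\hat w-\hat w'w)'=2w\hat w(w^2-\hat w^2)$.

Since $w>0$ on $(0,L]$, the operator $-\partial_x^2+2w^2-2\kappa$ with Dirichlet conditions is positive definite. Therefore $w$ depends smoothly on $\kappa$, and $\zeta=\partial_\kappa w$ is the positive solution of

$$
-\zeta''+(6w^2-2\kappa)\zeta=2w,\qquad\zeta(0)=\zeta(L)=0.
$$

Multiplying by $\zeta$ gives $2\int w^2\zeta^2<\int w\zeta$. By the Cauchy-Schwarz inequality, $\int w\zeta<L/2$. Equation (4) then yields

$$
N=2\epsilon+2\kappa L-2\int_0^Lw^2dx,\qquad\frac{dN}{d\kappa}=2L-4\int_0^Lw\zeta\,dx>0.
$$

The function $\rho$ defined by Eq. (4) has a fixed sign. It vanishes at $\kappa=-\lambda_0$, where $\sqrt{\lambda_0}\tan(\sqrt{\lambda_0}L)=\epsilon$ and $0<\lambda_0<1$, and is therefore positive for $\kappa>-\lambda_0$.

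By the Gagliardo-Nirenberg inequality, every real stationary state satisfies

$$
\tfrac12\int_{-\pi}^{\pi}U'^2dx+\kappa N\le\text{const}\,(N^2+N^3). \tag{9}
$$

Hence $N\to\infty$ as $\kappa\to\infty$, and there is exactly one symmetric state for each $N>0$.

Let $\Lambda$ be the lowest Dirichlet eigenvalue of $\mathcal L_+$ in a box. In the linear limit, $\Lambda=1-\lambda_0>0$. If $\Lambda\ge0$, then $\phi>0$ on $[0,L)$, so $w$ increases by Eq. (8). Sturm comparison of $w$ with $\sin x$ then gives $2(\kappa-\epsilon^2)<1$. Thus $\Lambda<0$ at large $\kappa$.

Near a zero of $\Lambda$, its sign is that of $\phi(L)$, and hence of $g(L)$. With a dot for $d/d\kappa$ along the family,

$$
\dot g'=-2y\dot g-6g\zeta-2f.
$$

Equation (8) and (P) give $\dot g(L)<0$ at every zero of $\Lambda$. Therefore $\Lambda$ vanishes exactly once.

Setting $\phi(L)=0$ in Eq. (3), we obtain the threshold:

$$
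\epsilon=-\frac{V'(L)}{V(L)},\qquad\epsilon\int_0^L\left(1-\frac k{V^2}\right)dx=1-\frac k{V^2(L)},\qquad N_{\rm c}=4\int_0^LV^2dx. \tag{10}
$$

Here $V=A\,\mathrm{dn}(Ax|m)$ and $2k=(2-m)A^2$, with $m>1$ allowed. The first two equations have exactly one solution $(A,m)$ for which $V$ is positive and decreasing on $[0,L]$.

In the sector that is even in $x$ and odd about the barriers, $\mathcal L_-$ is positive definite. By (F1), the symmetric state is unstable for all $N>N_{\rm c}$.

### C. The asymmetric states

#### 1. Comparison of the two boxes

Let $\mathcal A$ be the set of states made of two solutions $V_1,V_2$ of Eq. (2), centered at $0$ and $\pi$, such that

$$
V_1>V_2>0\ \text{ on }[0,L),\qquad V_1(L)=V_2(L)>0,\qquad w_1(L)+w_2(L)=2\epsilon.
$$

For such a state, define

$$
a=\frac{w_1+w_2}2,\qquad d=\frac{w_1-w_2}2,\qquad c=\frac{\rho_1-\rho_2}d.
$$

From $d'=2ad+\rho_1-\rho_2$ we have $d>0$ on $(0,L]$. Hence $c>0$ on $(0,L)$, $c(L)=0$, and $c=1/x+O(x)$.

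Evaluating the first integrals at both ends gives

$$
C_1-C_2=(A_1^2-A_2^2)\,a'(0)=4\epsilon\rho_1(L)d(L),
$$

so $a'(0)>0$. Equation (4) also gives

$$
c'=-(4a+c)c-2(\rho_1+\rho_2),\qquad(a'-ac)'=(2a-c)(a'-ac)+6a^2c+4ad^2.
$$

By (P), $a'>ac\ge0$ as long as $a>0$. Consequently $a>0$ and $a'>0$ on $(0,L]$.

Next, introduce

$$
\begin{gathered}
e=g_1+g_2-c,\qquad s=g_2-g_1,\qquad\eta=2d-s=\tfrac12(y_1-y_2),\\
\mu=f_2-f_1,\qquad\tau=f_1+f_2,\qquad\nu=n_1+n_2,\qquad Y=\tfrac12(y_1+y_2)=2a+c+e.
\end{gathered}
$$

Sums and differences of Eqs. (6) take the form

$$
\begin{aligned}
\eta'&=-2Y\eta+12ad,&\qquad\mu'&=-Y\mu+s+\eta\tau,\\
s'&=-2Ys+2d(3c+2e),&\tau'&=-Y\tau+c+e+\eta\mu,\\
e'&=-(2Y-e)e+s(2d+\eta),&\nu'&=\tau(2-\tau)-\mu^2.
\end{aligned} \tag{11}
$$

Rule (P) gives $\eta>0$. At small $x$ it gives $s>0$ and then $e>0$. Neither can vanish first, since the source term of each is positive while the other is positive. The same argument applies to $\mu$ and $\tau$, starting from $\tau(0)=1$.

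These signs imply $g_2>0$ and $g_1>-d$. Thus $y_{1,2}$ are bounded below, $\partial_Aw_{1,2}$ cannot vanish, and the response functions exist up to $x=L$. We conclude that

$$
\eta,\ s,\ e,\ \mu,\ \tau,\ g_2>0\quad\text{on }(0,L]. \tag{12}
$$

Write $w_{1,2}(L)=\epsilon\pm D$. By Eq. (5), the linearized continuity condition is $e\,\delta D=\mu\,\delta\kappa$ at $x=L$. The implicit-function theorem shows that $\mathcal A$ consists of smooth arcs parametrized by $\kappa$. Since $N=2[M_1(L)+M_2(L)]$, along each arc

$$
\frac{dN}{d\kappa}=2X(L),\qquad X\equiv\nu-\frac{\mu^2}e. \tag{13}
$$

#### 2. The growth of the norm

We now prove that $X>0$ on $(0,L]$. Equations (7) and (11) give $\mu\simeq\frac23d'(0)x^2$, $e\simeq\frac45d'(0)^2x^3$, and $\nu\simeq x$. Hence $X\simeq4x/9$ at small $x$.

The derivative of $X$ factorizes:

$$
X'=\left(\frac{s\mu}e-\tau\right)\left(\frac{(2d+\eta)\mu}e-2+\tau\right).
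$$

Suppose that $X$ has a first zero $x_0\le L$. Then $\nu\ge\mu^2/e>0$ on $(0,x_0]$, and

$$
X'(x_0)=\frac{H(H+2J)}{\mu^2},\qquad H\equiv\nu s-\mu\tau,\quad J\equiv\nu\eta-\mu(1-\tau). \tag{14}
$$

We show that $H$ and $J$ are positive on $(0,x_0]$, which contradicts $X'(x_0)\le0$.

*The sign of $H$.* Let $B_1=f_1\mu/\nu+g_1$ and $B_2=f_2\mu/\nu-g_2$. Then

$$
B_1+B_2=-H/\nu,\qquad B_1-B_2=c+e-\mu^2/\nu\ge0.
$$

If $H\le0$ at some $x_1\le x_0$, it follows that

$$
B_1\ge|B_2|\quad\text{at }x_1. \tag{15}
$$

First suppose that $f_1$ vanishes somewhere in $(0,x_1]$. By Eq. (6), $g_1$ must have become negative earlier. It stays negative, because $g'=-2\rho<0$ at any zero of $g$, and so $f_1$ cannot become positive again. Then $B_1(x_1)<0$, contrary to Eq. (15).

Otherwise $0<f_1<f_2$ on $(0,x_1]$. The equation $(\frac12-f)'=w-y(\frac12-f)$ and $w_1>0$ give $f_1<\frac12$, so $n_1>0$. In each box, put

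$$
h=g/f,\qquad\ell=n/f,\qquad\theta=(f-nh)/\rho.
$$

Equations (6) become

$$
h'=-2wh-h^2-2\rho/f,\qquad\ell'=(y-h)\ell+2(1-f),\qquad\theta'=-h\theta+2\ell.
$$

In particular, $h_2$, $\ell_1$, and $\theta_1$ are positive. The differences obey

$$
\begin{aligned}
(h_2-h_1)'&=-(2w_1+h_1+h_2)(h_2-h_1)+4dh_2+2(\rho_1/f_1-\rho_2/f_2),\\
(\ell_1-\ell_2)'&=(y_2-h_2)(\ell_1-\ell_2)+2\mu+\ell_1(2\eta+h_2-h_1),\\
(\theta_1-\theta_2)'&=-h_2(\theta_1-\theta_2)+2(\ell_1-\ell_2)+\theta_1(h_2-h_1).
\end{aligned}
$$

Applying (P) in this order gives $h_2>h_1$, $\ell_1>\ell_2$, and $\theta_1>\theta_2$.

Also $\ell_1+\ell_2>\nu/f_2>0$, so $\ell_1>|\ell_2|$. Equation (15) would then imply $\ell_1B_1+\ell_2B_2\ge0$. However, the definitions give

$$
\ell_1B_1+\ell_2B_2=\rho_2\theta_2-\rho_1\theta_1<0.
$$

Hence $H>0$ on $(0,x_0]$.

*The sign of $J$.* Let $G=4a\nu-1+\tau$, which behaves as $\frac{10}3a'(0)x^2$ at small $x$. At a zero of $G$ in $(0,x_0]$, Eqs. (11) give

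$$
G'=4a'\nu+\eta\mu+2a\left[2\tau(2-\tau)-1+2(Y\nu-\mu^2)\right].
$$

There, $X\ge0$ implies $2(Y\nu-\mu^2)\ge4a\nu=1-\tau>0$. The bracket is therefore at least $\tau(3-2\tau)>0$. Thus $G$ has no first zero and stays positive.

Finally, Eqs. (11) and $H+J=2d\nu-\mu$ give

$$
J'=-2(Y-a)J+\eta+2dG+2aH,
$$

so $J>0$ by (P). This contradicts Eq. (14) and proves that

$$
dN/dk>0\quad\text{everywhere on }\mathcal A. \tag{16}
$$

#### 3. Uniqueness of the branch

For any real stationary state, define $P,Q=\frac12[U(x)\pm U(\pi-x)]$ on $[-L,L]$. They satisfy

$$
\begin{aligned}
P''&=(\kappa-2P^2-6Q^2)P,&\qquad P'(\pm L)&=\mp\epsilon P(\pm L),\\
Q''&=(\kappa-6P^2-2Q^2)Q,&Q(\pm L)&=0.
\end{aligned} \tag{17}
$$

On $\mathcal A$, both are positive inside the box, so they are lowest eigenfunctions of the corresponding linear problems. Hence

$$
1-6\max U^2\le-\kappa<\lambda_0<1. \tag{18}
$$

Follow a maximal arc of $\mathcal A$ toward decreasing $\kappa$. By Eqs. (9), (16), and (18), a sequence of states approaching its end converges to a nonzero stationary state with $U\ge0$ and $Q\ge0$. Uniqueness for the initial-value problem implies that $U>0$, and that either $Q>0$ inside the box or $Q\equiv0$.

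In the first case the limit belongs to $\mathcal A$, and the arc could be extended. Thus $Q\equiv0$. The functions $Q/Q(0)$ converge to a positive Dirichlet zero mode of $\mathcal L_+$, so $\Lambda=0$. By Sturm's theorem, $P'$ vanishes only at $x=0$. The limit is therefore the threshold state (10).

Near this state, regard $\rho(L)$ as a function of $\kappa$ and $w(L)$. The continuity condition is

$$
\frac{\rho(\kappa,\epsilon+D)-\rho(\kappa,\epsilon-D)}{2D}=0.
$$

The left-hand side is smooth and equals $g(L)$ at $D=0$. Since $\dot g(L)<0$, its zeros form a single curve $\kappa(D)$. For small $D>0$ this curve lies in $\mathcal A$, because $Q/D$ tends in $C^1$ to a positive multiple of $\phi$.

Every arc meets this curve, so $\mathcal A$ is one arc. On it, $N$ increases strictly from $N_{\rm c}$.

### D. The ground state and its stability

It remains to show that every GS is one of the states above. A GS exists for each $N$, by the Gagliardo-Nirenberg inequality and compactness of the ring. Its modulus is also a minimizer, hence the positive lowest eigenfunction of $\mathcal L_-$. Thus a GS is positive up to a constant phase.

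In terms of $P$ and $Q$, the norm is $N=2\int_{-L}^L(P^2+Q^2)dx$, and

$$
E=\int_{-L}^L\left(P'^2+Q'^2-P^4-6P^2Q^2-Q^4\right)dx+\epsilon\left[P^2(L)+P^2(-L)\right]. \tag{19}
$$

The pair $(P,|Q|)$ is also a minimizer and must solve Eqs. (17). After a reflection if necessary, either $Q>0$ inside the box or $Q\equiv0$.

*The case $Q>0$.* For each of $P$ and $Q$, put the larger of the values at $\pm x$ on the side $x>0$. This rearrangement [18] does not decrease $\int P^2Q^2dx$, and it preserves $N$ and the other terms in Eq. (19). It therefore produces a minimizer with

$$
P(L)\ge P(-L)>0,\qquad|Q'(L)|\ge|Q'(-L)|>0.
$$

At either barrier, $C_1-C_2=4P'Q'$. Since $\epsilon>0$, this gives $P(L)|Q'(L)|=P(-L)|Q'(-L)|$, so both inequalities are equalities. The rearranged pair and its reflection then have the same Cauchy data, and the pair is even. So was the original one, which therefore belongs to $\mathcal A$.

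*The case $Q\equiv0$.* Minimality with respect to $Q$ requires $\Lambda\ge0$. The function $P'$ solves $\mathcal L_+P'=0$ in the box and changes sign, so it has exactly one zero. Placing the origin there, we have $P=V$ on $[-x_1,x_2]$, with $x_1+x_2=2L$ and $w(x_1)=w(x_2)=\epsilon$.

Suppose that $x_1<x_2$. The positive function $w$ then has a turning point between them. By Eq. (4) it is symmetric about that point, which must be $x=L$. Equation (8) shows that $\phi$ vanishes before $L$.

The ratio $\Psi=\phi/|V'|$ obeys $\Psi'=-W/(wV)^2$ with a constant Wronskian $W>0$. Thus $\Psi(L)<0$. As $w$ is symmetric and $V$ decreases,

$$
\Psi(x_1)+\Psi(x_2)<2\Psi(L)<0.
$$

The solution $\phi-\Psi(x_1)V'$ then vanishes at $-x_1$, is positive at $0$, and is negative at $x_2$. This contradicts $\Lambda\ge0$. Hence $x_1=x_2$, and the GS is a symmetric state with $N\le N_{\rm c}$.

The first case requires $N>N_{\rm c}$ and the second requires $N\le N_{\rm c}$. In each case there is at most one candidate of given norm, up to phase and reflection. This identifies all GSs and shows that $\mathcal A$ covers the whole interval $N>N_{\rm c}$.

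Equation (1) is globally well posed in $H^1$, and minimizing sequences are precompact there. Conservation of $E$ and $N$ then implies stability of the set of GSs [19]. This set consists of one or two disjoint phase circles, so each circle is stable. Result A is proved.

In particular, the exact solution of Ref. [10] at $\epsilon\approx0.198$, made of a truncated soliton and a constant, belongs to $\mathcal A$. It is therefore a GS.

## IV. Antisymmetry breaking under self-defocusing ($\sigma=-1$)

### A. The two instability thresholds

Let $\mathrm K$ and $\mathrm E$ be the complete elliptic integrals with parameter $0<m<1$. The lowest antisymmetric state is

$$
U=\sqrt m\,\beta\,\mathrm{sn}(\beta x+\mathrm K|m),\quad\beta=\frac{\mathrm K}L,\quad\kappa=-(1+m)\beta^2,\quad C=m\beta^4. \tag{20}
$$

Its norm is $N=4M_0$, where $M_0=M(L)=\beta(\mathrm K-\mathrm E)$ increases with $m$ from $0$ to $\infty$.

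*Perturbations even in $x$.* Using $C\int_0^xV^{-2}dx=M-V'/V$, we rewrite Eq. (3) as

$$
C\phi=(2Cx+\kappa M)U'+(2C-\kappa^2-\kappa U^2)U.
$$

With the Dirichlet condition at $L$ we have $\mathcal L_+>\mathcal L_-\ge0$, so $\phi$ has no zero on $[0,L]$. At the barrier,

$$
\chi\equiv-\frac{\phi'(L)}{\phi(L)}=\frac{\kappa^2-4C}{2CL+\kappa M_0}=\frac{\beta(1-m)^2}F, \tag{21}
$$

where

$$
F=(1+m)\mathrm E-(1-m)\mathrm K=\frac32\int_0^m\mathrm E\,dm. \tag{22}
$$

Since $(1-m)\mathrm K$ decreases, $\chi$ decreases with $m$ from $\infty$ to $0$. The equation $\chi=\epsilon$ thus defines a unique threshold:

$$
\epsilon=\frac{2\mathrm K}\pi\,\frac{(1-m)^2}{(1+m)\mathrm E-(1-m)\mathrm K},\qquad N_{\rm ce}=\frac8\pi\,\mathrm K(\mathrm K-\mathrm E). \tag{23}
$$

By (F2), the Robin operator $\mathcal L_+$ is positive definite exactly for $N>N_{\rm ce}$. The lowest Robin eigenvalue of $\mathcal L_-$ is negative, because it lies below the Dirichlet eigenvalue $0$. By (F1), the state is unstable for all $N>N_{\rm ce}$.

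For $\epsilon=0.5$, tabulated values of $\mathrm K$ and $\mathrm E$ give $N_{\rm ce}\approx1.61$. This is consistent with the instability observed at $N=1.65$ in Ref. [10], whose VA formula gives about $1.2$. As $\epsilon\to0$, the exact $N_{\rm ce}$ diverges, whereas the VA value tends to $2\pi/3$.

*Perturbations odd in $x$.* These were not included in the VA. The odd solutions in the box are $U'$ for $\mathcal L_+$ and $\psi=MU-U'$ for $\mathcal L_-$. Neither vanishes on $(0,L]$, and

$$
U''(L)=0,\qquad\psi'(L)/\psi(L)=-N/4.
$$

By (F2), $\mathcal L_+$ is positive definite, while $\mathcal L_-$ is nonnegative exactly for $N\le4\epsilon$. These perturbations are therefore stable if and only if $N\le4\epsilon$.

The two thresholds coincide when $(\mathrm K-\mathrm E)F=(1-m)^2$. The left-hand side increases with $m$ and is approximately $0.55$ at $m=1/2$. There is thus a single root, $m_*\approx0.41<1/2$, corresponding to $\epsilon_*\approx0.44$. For $\epsilon<\epsilon_*$, the odd mode becomes unstable first.

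### B. Stationary states with broken antisymmetry

#### 1. Existence at all norms above the threshold

Take $U=V_1(x)$ in one box and $U=-V_2(\pi-|x|)$ in the other. This is a stationary state, for barriers of strength $\tilde\epsilon$, if

$$
V_1(L)=-V_2(L)\equiv p,\qquad\frac1{\tilde\epsilon}=\frac{2p}{V_2'(L)-V_1'(L)}. \tag{24}
$$

Fix $\kappa<-1$. For $0<A<\sqrt{|\kappa|/2}$, the first zero $T(A)$ of $V$ increases from $L/\sqrt{|\kappa|}$ to $\infty$. Choose $A_2$ by

$$
T(A_2)=(1-r)L+rL\max\left(\tfrac13,|\kappa|^{-1/2}\right),\qquad0\le r\le1,
$$

allowing the limit $A_2=0$. Then $p>0$ for $0<r<1$, and $p=0$ at both ends.

For profiles positive on $[0,L)$, the value $V(L)$ increases with $A$ from $0$ to $\sqrt{|\kappa|/2}$. Hence $p$ determines a unique such profile $V_1$. For $r>0$ we have $A_1>A_2$, so $C_1>C_2$. Wherever $V_1=|V_2|$, this gives $V_1'<-|V_2'|$. For $0<r<1$ it follows that $\tilde\epsilon>0$ and that $V_1>|V_2|$ on $[0,L)$, so the boxes carry unequal norms.

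The function $1/\tilde\epsilon$ is continuous on the strip $\kappa<-1$, $0\le r\le1$. It equals $1/\chi$ at $r=0$, by Eq. (21), and vanishes at $r=1$.

The norm is also continuous. Uniformly in $r$, it tends to $0$ as $\kappa\to-1$, since then $A_2$, $p$, and $A_1$ all vanish. It diverges as $\kappa\to-\infty$, since $V_1$ is bounded below by the profile (20).

Each level set of $N$ therefore separates the two ends of the strip, and so contains a connected set joining $r=0$ to $r=1$. On that set, $\tilde\epsilon$ takes every value larger than the value of $\chi$ at this norm. If $N>N_{\rm ce}$, these values include $\epsilon$, which proves existence.

#### 2. The type of the bifurcation

Near the state (20), regard $q=-V'(L)$ and $M=M(L)$ as functions of $p=V(L)$, $\kappa$, and $L$, temporarily letting $L$ vary. Subscripts $p,\kappa,L$ denote derivatives. Then

$$
q_L-qq_p=-\kappa p-2p^3,\qquad M_L-qM_p=p^2,\qquad M_p=-2q_\kappa. \tag{25}
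$$

The first two relations restate Eq. (2) and $M'=V^2$. The third holds because $-2q$ and $M$ are the $p$- and $\kappa$-derivatives of the action $\int_0^L(V'^2+\kappa V^2+V^4)dx$.

Expand $q=\sqrt C+\chi p+q_2p^2+q_3p^3+\dots$, where $C$ now refers to the state (20). Condition (24) reads $q(p)-q(-p)=2\epsilon p$, and $N=2[M(p)+M(-p)]$. To order $p^2$, the deviations from the threshold are

$$
\delta\kappa=-\frac{q_3}{\chi_\kappa}p^2,\qquad\delta N=\frac4{\chi_\kappa}\left(-q_3M_{0,\kappa}-\chi_\kappa^2\right)p^2. \tag{26}
$$

Successive orders in Eqs. (25) give $C_L=2C\chi$, $M_{0,L}=-C_\kappa$, and

$$
2\sqrt C\,q_2=\chi_L-\chi^2+\kappa,\qquad6Cq_3=\chi_{LL}-6\chi\chi_L+4\chi^3-4\kappa\chi.
$$

Scaling invariance gives $(2\kappa\partial_\kappa-L\partial_L)(\chi,M_0,C)=(\chi,M_0,4C)$. Put

$$
\xi=L\chi,\qquad\gamma=\frac C{\kappa^2-4C},\qquad t=\gamma(8+3\xi).
$$

Then $\kappa M_{0,L}=-C(2+\xi)$, and differentiation of Eq. (21) gives $\chi_L=-\chi^2t$. Using also $\gamma_L=2\chi\gamma(1+4\gamma)$ and $\xi_L=\chi(1-\xi t)$, we find

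$$
\begin{aligned}
2|\kappa|\chi_\kappa&=\chi(\xi t-1),\\
-2\kappa^2M_{0,\kappa}&=(C/\chi)\left[\xi(4+\xi)-1/\gamma\right],\\
6Cq_3&=\chi^3\left[(t+2)^2-3\gamma+6\gamma\xi t\right]+4|\kappa|\chi.
\end{aligned}
$$

By Eq. (22), $\gamma\xi=m\mathrm K/F\ge2/3$. Hence $\chi_\kappa>0$, and the first bracket is at least $\xi(\xi+5/2)$. Since $t>8\gamma$, the second bracket exceeds $t^2(9\xi+8)/(3\xi+8)$. Therefore

$$
-q_3M_{0,\kappa}>\frac{\chi^2t^2\xi}{12\kappa^2}\,\frac{(9\xi+8)(\xi+5/2)}{3\xi+8}>\frac{\chi^2t^2\xi^2}{4\kappa^2}>\chi_\kappa^2.
$$

Thus $q_3>0$, $\delta\kappa<0$, and $\delta N>0$. The bifurcation is supercritical for every $\epsilon$.

### C. The stability analysis

Let $N\le\min(N_{\rm ce},4\epsilon)$. Then $N/4\le\epsilon\le\chi$, so $m\le m_*<1/2$. Odd perturbations were treated above, and it remains to consider even ones.

On even functions, $U$ is the second eigenfunction of $\mathcal L_-$, since it has one node in $(0,\pi)$. The first eigenvalue exceeds $-\beta^2$, which is the eigenvalue of $\mathrm{dn}(\beta x+\mathrm K|m)$ in the absence of barriers. The third is at least $4+\kappa$. This exceeds $\beta^2$, because $(2+m)\beta^2<3.5$ for $m\le1/2$.

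Modes with $\Omega\ne0$ have $\alpha_1\perp U$. On this subspace they satisfy the projected equation $\mathcal L_+\alpha_1=\Omega^2\mathcal L_-^{-1}\alpha_1$. The eigenvalue bounds give

$$
\mathcal P\equiv\mathcal L_+-\beta^4\mathcal L_-^{-1}\ \ge\ \mathcal L_--\beta^4\mathcal L_-^{-1}>0.
$$

The numbers $1/(\Omega^2-\beta^4)$ are therefore eigenvalues of the compact self-adjoint operator $\mathcal P^{-1/2}\mathcal L_-^{-1}\mathcal P^{-1/2}$. They are real, and exactly one is negative. The positive ones give $\Omega^2>\beta^4$.

By the Rayleigh principle, the negative one is at most $-\beta^{-4}$, and so gives $\Omega^2\ge0$, provided that

$$
\langle\alpha,\mathcal L_+\alpha\rangle\le0\quad\text{for some nonzero even }\alpha\perp U. \tag{27}
$$

For $N\le N_{\rm ce}$, the lowest Robin eigenfunction of $\mathcal L_+$ is such a function. This proves the stability criterion for the antisymmetric state.

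Now let $\epsilon>\epsilon_*$, and consider the bifurcating states at small $p\neq0$. The strict eigenvalue bounds persist, as does the positivity of $\mathcal L_\pm$ on odd functions. Only condition (27) must be checked again.

Let $\alpha_0$ be the even solution of $\mathcal L_+\alpha_0=0$ in each box that equals $1$ at the barriers. Then

$$
\langle\alpha_0,\mathcal L_+\alpha_0\rangle=2\left[2\epsilon-q_p(p)-q_p(-p)\right]=-8q_3p^2+O(p^4)<0.
$$

Along the branch, $Z=-\partial_\kappa U$ satisfies $\mathcal L_+Z=U$, and $\langle Z,U\rangle>0$ by Eq. (26). Subtract from $\alpha_0$ the multiple of $Z$ that makes it orthogonal to $U$. This lowers the quadratic form by $\langle\alpha_0,U\rangle^2/\langle Z,U\rangle$, so condition (27) holds. Result B is proved.

## V. Conclusion

For the self-focusing split ring, we have determined the ground state at all norms and barrier strengths. There is one transition, at the threshold (10), and the asymmetric branch has no folds and is stable throughout.

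For the self-defocusing ring, the results amend the picture of Ref. [10] in two respects. The antisymmetric state loses stability at $\min(N_{\rm ce},4\epsilon)$, so for weak barriers the first unstable mode is odd in $x$. In addition, stationary states with broken antisymmetry exist at all $N>N_{\rm ce}$, alongside the oscillatory regimes reported there.

The stability statements for self-defocusing are spectral ones. The uniqueness and stability of the broken-antisymmetry states far from the threshold remain open. It would also be of interest to extend the comparison argument of Section III to the split box of Ref. [9].

## Data availability

The work is analytical, and no numerical data were generated.
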